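# Condensation of the $N$-State Hard-Core Bose Gas at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The grand-canonical lattice gas of hard-core bosons with $N$ equivalent states per site is studied at finite $N$ in the thermodynamic limit. For every fugacity $\zeta>1$ and all sufficiently large $N$ we prove off-diagonal long-range order, at every temperature of the model in $d\ge3$ and in the ground state in $d=2$. The $1/N$-corrections of the total density and of the condensate density are determined, with errors that are uniform in volume and temperature. They correct the known saddle-point estimate: near $\zeta=1$ the ground-state condensate is enhanced. For $\zeta\ge2$ it does not exceed its $N=\infty$ value for any $N\ge1$, and the threshold 2 is optimal.

PACS numbers: 03.75.Hh, 03.75.Lm, 05.30.Jp, 05.50.+q

## 1. INTRODUCTION

Cold atoms in optical lattices realize Bose gases whose interaction can be tuned over a wide range [1]. A hard-core model with such a tuning parameter is due to Ziegler [2,3,4]. Each site carries $N$ equivalent states, and bosons exclude each other only within one state. In Ref. 3 a saddle-point integration with a uniform field gives a condensate at $N=\infty$ for $z=1/\zeta<1$. The total density and the condensate density are given there as

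$$n=1-z+n_1/N+\dots,\qquad n_0=(1-1/N)^2(1-z).\tag{1}$$

The conclusion is that finite $N$ raises $n$ and lowers $n_0$. The expansion has a massless mode, and its remainder is not controlled when the volume grows at fixed $N$.

Rigorous results on condensation cover other regimes. Reflection positivity applies to hard-core bosons at half filling [5–7], and to certain dimer and permutation models [8,9]. For $\beta=1$ the present model is a permutation model of the kind studied in Ref. 9. For the dilute three-dimensional continuum gas, recent preprints prove condensation at sufficiently low temperature and Bogoliubov's depletion formula in the ground state [10]. The closely related multinomial dimer model has been solved with $N\to\infty$ taken before the infinite-volume limit [11].

Here we control the model at fixed large $N$, for an arbitrary filling $0<1-z<1$. We prove long-range order and compute the true $1/N$-coefficients (Theorem 1 in Sect. 5). The second formula in (1) turns out to be incorrect at order $1/N$, and near $\zeta=1$ even its sign is wrong. We also determine when the qualitative conclusion of Ref. 3 holds in the ground state for every $N$ (Theorem 2).

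The proof uses integer flows. For Gaussian integer flows, long-range order is due to Fröhlich and Spencer [12]. Our a priori bound is a chessboard estimate in the time direction, in the spirit of Ref. 13. Large distances are reached by a second-moment argument over unpredictable paths [14,15]. That idea has been used for perturbed lattices [16], for synchronization [17] and on the Nishimori line [18]. We apply it to partition functions with sources, using paths that depend on the configuration.

## 2. HARD-CORE BOSONS WITH $N$ STATES PER SITE

The lattice is a $d$-dimensional torus with $\mathcal N=L^d$ sites $r$ and $M=N\mathcal N$ states $(r,\alpha)$. Space-time points are $x=(t,r)$, where $t$ is periodic with integer period $\beta\ge1$. The tunneling kernel $u_v\ge0$ has finite support, and we assume

$$u_v=u_{-v},\quad \sum_vu_v=1,\quad u_v>0\ \text{ for }|v|=1,\quad \hat u(k)=\sum_vu_ve^{ik\cdot v}\ge0 .\tag{2}$$

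Then $u_0>0$ and $1-\hat u\ge ck^2$ on $[-\pi,\pi]^d$. The last condition in (2) holds whenever $u=e^{-H}$, as in Ref. 3. An example is $\hat u=1-J+(J/d)\sum_j\cos k_j$ with $0<J\le1/2$. We abbreviate

$$z=1/\zeta,\qquad \rho=1-z,\qquad s=2z-1 .$$

Constants $c,C>0$ never depend on $N$, $L$ or $\beta$.

### 2.1 Transfer Matrix

Let $U_{r\alpha,r'\alpha'}=u_{r'-r}/N$. Expanding the nilpotent-field integral of Ref. 3 gives the sum over non-intersecting world lines

$$Z=\operatorname{Tr}T^\beta,\qquad T_{A',A}=\zeta^{|A|}\operatorname{per}U_{A',A}.$$

Here $A,A'$ are sets of occupied states of equal size. The $k$-particle block of $T$ is the restriction to symmetric functions of $T_k=\zeta^kP_kU^{\otimes k}P_k$, where $P_k$ projects onto distinct states. In particular $T$ is positive semidefinite.

Let $b_{r\alpha}$ be the hard-core annihilation operators and $B_r=N^{-1}\sum_\alpha b_{r\alpha}$. The density, the equal-time correlation function of the nilpotent field, and the condensate density are

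$$n=\frac{\zeta}{M\beta}\frac{\partial\log Z}{\partial\zeta},\qquad C_r=\frac{\operatorname{Tr}(T^\beta B_0B_r^*)}{Z},\qquad n_0=\frac{\zeta}{\mathcal N}\sum_rC_r .$$

The factor $\zeta$ gives the normalization of (1), in which $n_0=n$ at $N=\infty$. The ground state is the limit $\beta\to\infty$ at fixed $L$.

For $\zeta<1$, deleting the open world line in $C_r$ gives $n_0\le\zeta/[M(1-\zeta)]$, so there is no condensate. From now on $\zeta>1$ is fixed.

### 2.2 Integer Flows

For each $v$ with $u_v>0$, draw an edge $e$ from $(t,r)$ to $(t+1,r+v)$ and put $u_e=u_v$. A flow is a function $X$ on the edges. Its outflow and inflow at $x$ are $X_x^+$ and $X_x^-$, and its divergence is $\partial X=X^+-X^-$. The flow is closed if $\partial X=0$. For integer flows with $X\ge0$ and $X^\pm\le N$ define

$$W(X)=\prod_e\frac{(\zeta u_e/N)^{X_e}}{X_e!}\prod_x\sqrt{f(X_x^+)f(X_x^-)},\qquad f(l)=\frac{N!\,l!}{(N-l)!}.$$

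Otherwise set $W=0$. This weight is a product over time layers.

The entries of $T$ depend only on the occupation numbers of the sites. Hence $T$ vanishes off the subspace that is symmetric in $\alpha$ at every site. Consider the orthonormal occupation basis $|l\rangle$ of that subspace. There are $\prod_rl_r!\,l_r'!/\prod_eX_e!$ bijections $A\to A'$ with given hop numbers $X$, and $f(l)=\binom Nl\,l!^2$. Therefore $\langle l'|T|l\rangle$ is the sum of the one-layer weights with outflow $l$ and inflow $l'$.

For an integer source $\sigma$ we put

$$\langle F\rangle_\sigma=\frac1Z\sum_{\partial X=\sigma}W(X)F(X),\qquad G(\sigma)=\langle1\rangle_\sigma,\qquad \langle F\rangle=\langle F\rangle_0 .$$

Then $G(0)=1$ and $n=\langle X_x^+\rangle/N$. Define the shift $E^{\sigma_t}|l\rangle=|l+\sigma_t\rangle$, with value zero if an occupation leaves $[0,N]$. Then $ZG(\sigma)=\operatorname{Tr}\prod_t(TE^{\sigma_t})$. Shifts have norm at most one, so Hölder's inequality for traces gives

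$$G(\sigma)\le1\qquad\text{for all }\sigma.\tag{3}$$

If $E_r$ raises $l_r$ by one, then $B_r^*=E_rh(l_r)$ with $h(l)=\sqrt{(l+1)(N-l)}/N$. Identifying $r$ with $(0,r)$, we get

$$C_r=\langle h(X_0^+)\,h(X_r^-)\rangle_{\delta_r-\delta_0}.\tag{4}$$

## 3. $N\to\infty$: THE CLASSICAL FLOW

Put $\varphi=X/N$ and

$$\Phi(\varphi)=\sum_e\varphi_e\Big(1+\log\frac{\zeta u_e}{\varphi_e}\Big)+\frac12\sum_{x,\pm}g(\varphi_x^\pm),$$

where $g(y)=y\log y-(1-y)\log(1-y)-2y$. By Stirling's formula, a change of $X$ on $k$ edges changes $\log W$ by $N$ times the change of $\Phi$, up to $O(k\log N)$.

### 3.1 Uniqueness of the Uniform Solution

Consider one infinite layer. It is a connected bipartite graph, whose vertices are the tails $(x,+)$ and the heads $(x,-)$ of its edges. The flows with $\varphi\ge0$ and $\varphi^\pm\le1$ form a compact set in the product topology. Call such a flow *stable* if no allowed change on finitely many edges increases $\Phi$. We show that no flow other than

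$$\bar\varphi_e=\rho u_e$$

can be stable.

First, instability is an open condition. Take an improving choice of values on a finite set of edges and multiply these values by a factor slightly below one. The new values are allowed for all nearby flows, and they increase $\Phi$ by a fixed amount. So the stable flows form a compact, translation-invariant set.

The zero flow is unstable. Inserting $\bar\varphi$ in a large box gains $\log\zeta-\rho>0$ per site, at the cost of a boundary term.

A stable flow has $\varphi^\pm<1$. Indeed, lowering an edge at a full vertex by $\varepsilon$ gains at least $\frac12\varepsilon\log(1/\varepsilon)-O(\varepsilon)$. The same gain results from raising an empty edge that has an occupied end. By connectedness, a stable flow is therefore positive on all edges. By compactness it is bounded away from zero.

Now put $p^\pm=\sqrt{\varphi^\pm/(1-\varphi^\pm)}$ and $F(p)=p/(1+p^2)$. Stationarity of $\Phi$ gives $\varphi_e=\zeta u_eF(p_r^+)F(p_{r+v}^-)$. Summing over the edges at a vertex, we obtain

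$$p_r^\pm=\zeta\sum_vu_vF(p_{r+v}^\mp).$$

The constant $\bar p=\sqrt{\zeta-1}$ solves these equations and corresponds to $\bar\varphi$. All $p_r^\pm$ and $\bar p$ lie in an interval $[c,\zeta/2]$. On this interval

$$\Big|\frac{d\log F}{d\log p}\Big|=\frac{|1-p^2|}{1+p^2}\le\theta<1 .$$

Thus $\sup|\log(p^\pm/\bar p)|\le\theta\sup|\log(p^\pm/\bar p)|$, and $\varphi=\bar\varphi$.

### 3.2 Large Deviations

Write $\xi=X-N\bar\varphi$. An edge is *$\delta$-bad* if $|\xi_e|\ge\delta N$, and *$\delta$-good* otherwise.

**Lemma 1.** *For each $\delta>0$ there is $c>0$ such that, for all large $N$ and $L$, all $\beta$ and $\sigma$, and every set $A$ of edges,*

$$\langle\mathbf 1\{\text{all edges of }A\text{ are }\delta\text{-bad}\}\rangle_\sigma\le e^{-cN|A|}.$$

*Proof.* The one-layer flows with $|\varphi_e-\bar\varphi_e|\ge\delta$ form a compact set of unstable flows. By a finite cover, each of them can be improved by a fixed amount within a fixed distance of $e$. For large $L$ this applies on the torus. For large $N$ the new values can be rounded down to multiples of $1/N$.

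Choose $A'\subset A$ with $|A'|\ge c|A|$, so sparse that the improvements do not interfere. Every $X$ in the event then has a modification $X+Y$ with $W(X+Y)\ge e^{cN|A'|}W(X)$. Here $Y$ ranges over at most $(2N+1)^{C|A'|}$ flows. For each fixed $Y$, Eq. (3) gives $\sum_{\partial X=\sigma}W(X+Y)\le Z$. Summing over $Y$ proves the lemma. ∎

## 4. $1/N$-CORRECTIONS

We call a sequence of systems *admissible* if $N,L\to\infty$, if $\beta$ is constant or tends to infinity, and if $\beta\ge L$ in the case $d=2$. The relative growth of $N$ and $L$ is arbitrary.

Limits are taken on the corresponding infinite space-time lattice. We write $\int_k$ for the normalized integral over $[-\pi,\pi]^d$. The symbol $\int_{k,\omega}$ also includes the average over the Matsubara frequencies, which becomes an integral if $\beta\to\infty$.

The negative Hessian $D$ of $\Phi$ at $\bar\varphi$ is given by

$$\gamma D\gamma=\sum_e\frac{\gamma_e^2}{\rho u_e}+\frac\kappa2\sum_{x,\pm}(\gamma_x^\pm)^2,\qquad \kappa=\frac1z-\frac1\rho .$$

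Since $\sum_x(\gamma_x^\pm)^2\le\sum_e\gamma_e^2/u_e$, we have $D\ge1$.

Let $S_\infty$ be the operator for which $S_\infty D$ is the $D$-orthogonal projection of $\ell^2$ onto $\ker\partial$. Put

$$\Delta=1+s\hat u^2-2z\hat u\cos\omega,\qquad K=\frac{4z\rho\,\Delta}{1-s^2\hat u^2}.$$

In Appendix A we show that

$$\min_{\partial j=\sigma}jDj=\int_{k,\omega}\frac{|\hat\sigma|^2}{K},\qquad \widehat{S_\infty^{++}}=z\rho\,\frac{1-\hat u^2}{\Delta},\tag{5}$$

where $S_\infty^{++}$ is the induced covariance of the outflows. We have

$$\Delta=(1-\hat u)(1-s\hat u)+2z\hat u(1-\cos\omega)\ge c(k^2+\omega^2).$$

Hence the two numbers

$$\mathcal R=\int_{k,\omega}\frac1K,\qquad I=\int_{k,\omega}\frac{1-\hat u^2}{\Delta}$$

are finite for every admissible sequence.

Extend $W$ to real flows by the Gamma function. Suppose that $\delta$ is small, that $N\ge1/\delta$, and that all edges meeting $e$ are $\delta$-good. Stirling's series then gives

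$$\frac{\partial\log W}{\partial X_e}=\frac{\partial\Phi}{\partial\varphi_e}+\frac1{2N\rho}\Big(\frac1z-\frac1{u_e}\Big)+O\Big(\frac\delta N\Big),\qquad -\frac{\partial^2\log W}{\partial X_e\partial X_{e'}}=\frac{D_{ee'}+O(\delta)}N .\tag{6}$$

The second derivative vanishes unless $e$ and $e'$ meet.

### 4.1 Sources at Fixed Distance

**Lemma 2.** *Let $\gamma$ be a fixed integer flow of finite support. Let $\sigma=\partial\gamma$, and let $j=\gamma-S_\infty D\gamma$ be the minimizer in (5). Along an admissible sequence,*

$$N\big(1-G(\sigma)\big)\to\tfrac12\,jDj,\qquad N^{-1}\langle\xi_e\xi_{e'}\rangle_\sigma\to(S_\infty)_{ee'},\qquad \langle\xi_x^\pm\rangle_\sigma\to\tfrac12(1-I)+j_x^\pm .$$

*Proof.* Let $\mathcal G$ be the event that all edges in a fixed neighborhood of the support of $\gamma$ are $\delta$-good. By Lemma 1, for any $F$ bounded by a power of $N$,

$$\langle F\rangle_\sigma=\Big\langle F(X+\gamma)\frac{W(X+\gamma)}{W(X)}\mathbf 1_{\mathcal G}\Big\rangle+O(e^{-cN}).\tag{7}$$

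On $\mathcal G$, Eq. (6) yields

$$\frac{W(X+\gamma)}{W(X)}=1+\frac{\mathcal L(\gamma)-\frac12\gamma D\gamma}N+\frac{(\gamma D\xi)^2}{2N^2}+O(\delta)\Big(\frac1N+\frac{|\xi|^2}{N^2}\Big).\tag{8}$$

Here $|\xi|$ refers to that neighborhood, and $\mathcal L$ is linear in $\gamma$:

$$\mathcal L(\gamma)=\sum_e\frac{\gamma_e}{2\rho}\Big(\frac1z-\frac1{u_e}\Big)-\gamma D\xi+\sum_e\frac{\gamma_e\xi_e^2}{2N\bar\varphi_e^2}-\frac{\rho^{-2}+z^{-2}}{4N}\sum_{x,\pm}\gamma_x^\pm(\xi_x^\pm)^2 .$$

Set $S_{ee'}=\langle\xi_e\xi_{e'}\rangle/N$, $Q=D-DSD$ and $a\cdot\gamma=\langle\mathcal L(\gamma)\rangle$. These are translation invariant. Let tr denote the trace per space-time point. Since $\delta$ is arbitrary, (3), (7) and (8) give

$$0\le N\big(1-G(\partial\gamma)\big)=\tfrac12\gamma Q\gamma-a\cdot\gamma+o(1+\operatorname{tr}S).\tag{9}$$

Apply (9) to $\gamma=\pm1$ on a single edge and add the two inequalities. This gives

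$$\operatorname{tr}S\le\operatorname{tr}DSD\le\operatorname{tr}D+o(1+\operatorname{tr}S).$$

So $S$ is bounded, and then $a$ is bounded by (9). Pass to a subsequence on which both converge entrywise.

In the limit, (9) shows that $0\le Q\le D$. Since $D^{-1}$ has a summable kernel, $S=D^{-1}(D-Q)D^{-1}$ is a bounded operator.

For closed $\gamma$ the middle term of (9) vanishes. Hence $Q\gamma=0$, which means $SD\gamma=\gamma$. Closed integer flows of finite support span a dense subspace of $\ker\partial$ (Appendix A). Also $S\partial^*=0$, because $\partial\xi=0$. These two facts identify $S=S_\infty$ and $\gamma Q\gamma=jDj$.

Next let $\pm\gamma$ be a straight path made of $m$ translates of an edge $e$. Then $|\hat\sigma|\le2$, so (5) and (9) give $m|a_e|\le2\mathcal R$ for every $m$. Hence $a=0$, which proves the first limit.

Evaluate $a\cdot\gamma\to0$ on the real flow that equals $\bar\varphi$ on the $\nu$ edges leaving one point. The symbol of $S_\infty D$ is a projection of rank $\nu-1$ almost everywhere. Taking its trace shows that the sum of $(S_\infty)_{ee}/\bar\varphi_e$ over these edges is $\nu-1-\kappa z\rho I$. Therefore

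$$\frac\rho z\langle\xi_x^+\rangle\to\frac1{2z}-\frac\nu2+\frac{\nu-1-\kappa z\rho I}2-\frac{z+\rho^2/z}2\,I=\frac\rho{2z}(1-I).$$

Finally, use (7) and (8) with $F=\xi_e$ and with $F=\xi_e\xi_{e'}/N$. The first choice gives $\langle\xi_e\rangle_\sigma-\langle\xi_e\rangle\to(\gamma-S_\infty D\gamma)_e$. The second shows that the source does not change the limiting covariance. None of the limits depends on the subsequence. ∎

### 4.2 Distant Sources

Lemma 2 says nothing about distances that grow with $N$. These are covered by the next bound.

**Lemma 3.** *Let $\mathbf e_1$ be any spatial unit vector. Along an admissible sequence let $m\to\infty$ with $m\le L/2$, and put $\sigma=\delta_0-\delta_{m\mathbf e_1}$. Then*

$$\limsup N\big(1-G(\sigma)\big)\le\mathcal R .$$

*Proof.* We may pass to subsequences freely. Let $\mathbf e_2$ be a second spatial direction. Let $\mathbf e_3$ be a third one if $d\ge3$, and the time direction if $d=2$. Distances are taken in the maximum norm on the torus.

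*Step 1: random chains.* Appendix B provides random points $y_l\in l\mathbf e_1+\mathbb Z\mathbf e_2+\mathbb Z\mathbf e_3$ for $0\le l\le m$. They have bounded steps, and $y_0=0$, $y_m=m\mathbf e_1$. For an independent copy $y'$ put

$$\Omega_R=\sum_{R\le l\le m-R}e^{-|y_l-y_l'|},\qquad\Omega=\Omega_0 .$$

Then, uniformly in $m$,

$$\mathbb E\,e^{c\Omega}\le C,\qquad\mathbb E\,\Omega_R\le CR^{-1/2}.\tag{10}$$

For points $y,\tilde y$ at bounded distance, fix a *link* $[y,\tilde y]$. This is a local integer flow with divergence $\delta_y-\delta_{\tilde y}$, chosen covariantly under translations. The flow $\sum_l[y_l,y_{l+1}]$ has divergence $\sigma$.

*Step 2: the mean flow.* By (10), the mean of this flow is bounded in $\ell^2$. Its part farther than $CR$ from both ends has squared norm $O(R^{-1/2})$. On a subsequence it converges, around each end, to an $\ell^2$ flow with divergence $\pm\delta_0$.

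Fix $\varepsilon>0$. By (5) and the density statement of Appendix A, we can add to each limit a finite real combination of local closed integer flows so that its energy $jDj$ is at most $\mathcal R+\varepsilon$. Round the coefficients randomly to adjacent integers, preserving their means. This gives a bounded random closed flow $\chi$, supported within a fixed distance of the two ends. For $\gamma_0=\chi+\sum_l[y_l,y_{l+1}]$ and an independent copy $\gamma_0'$,

$$\limsup\mathbb E\,\gamma_0D\gamma_0'\le2\mathcal R+2\varepsilon.\tag{11}$$

Choose a large constant $R_0$ that exceeds the length of every link. We require that each link, together with the edges meeting it, lies within distance $R_0$ of either endpoint. We require the same for the two parts of $\chi$ and the ends of the chain. Then fix $R\gg R_0$ and a small $\delta$. From here on $C$ may depend on $\varepsilon$, but not on $R$ or $\delta$.

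*Step 3: detours.* Call a point *marked* if a $\delta$-bad edge lies within distance $R_0$ of it. Call it *blocked* if a $2\delta$-bad edge does. By Lemma 1 there is $q=e^{-c(\delta)N}$ such that any $k$ given points are all marked with weight at most $q^k$, whatever the source.

The points $y_l+i\mathbf e_3$, with $0\le l\le m$ and $0\le i\le L/2$, are distinct. Regard them as a rectangle in $\mathbb Z^2$ whose bottom row is the chain. Let $\mathcal K$ be the union of those clusters of blocked points that meet the bottom row, where diagonal neighbors count as adjacent.

Call $(y,X)$ *regular* if $\mathcal K$ avoids the top row and the first and last $2R$ columns. There are at most $(R+k)C^k$ possible offending clusters of size $k$. Hence, under $\langle\cdot\rangle$, regularity fails with probability $O(Rq)$.

For a regular pair, consider the points outside $\mathcal K$ that lie in the bottom row or are adjacent to $\mathcal K$. They are not blocked. They contain a self-avoiding nearest-neighbor path from $y_0$ to $y_m$. Otherwise planar duality would give a bottom-to-top crossing of their complement, with diagonal steps allowed. Such a crossing starts in $\mathcal K$ and cannot leave it, which contradicts regularity.

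Select the path by a fixed rule that depends only on $\mathcal K$. Let $\gamma(X)$ be the sum of $\chi$ and the links along this path. Then $\partial\gamma=\sigma$ and $|\gamma_e|\le C$. All edges meeting the support of $\gamma$ are $2\delta$-good.

*Step 4: the second moment.* Define

$$\mathcal F(X')=\mathbb E\sum_{\partial X=0,\ (y,X)\text{ regular}}W(X)\,\mathbf 1\{X+\gamma(X)=X'\}.$$

Its total mass is $Z(1-O(Rq))$. It is supported on flows with $W>0$ and divergence $\sigma$. The Cauchy–Schwarz inequality gives

$$1-O(Rq)\le\frac{G(\sigma)}Z\sum_{X'}\frac{\mathcal F(X')^2}{W(X')}.\tag{12}$$

Expand the square, using two independent copies of $(y,\chi)$. A term consists of closed flows $X_1,X_2$ with $X_1+\gamma=X_2+\gamma'=X'$. Put $Y=X'-\gamma-\gamma'$, so that $\partial Y=-\sigma$. We have $W(Y)>0$, because $Y$ differs from $X'$ only by bounded amounts in good regions. The term equals $W(Y)\Theta$, where

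$$\Theta=\frac{W(Y+\gamma)\,W(Y+\gamma')}{W(Y)\,W(Y+\gamma+\gamma')}.$$

So the right side of (12) is $G(\sigma)\,\mathbb E\langle\sum\Theta\rangle_{-\sigma}$. The inner sum runs over the regular solutions of

$$\gamma=\gamma(Y+\gamma'),\qquad\gamma'=\gamma'(Y+\gamma).\tag{13}$$

*Step 5: counting.* Group the marked points of $Y$ into clusters, joining points at distance at most $10R_0$. Let $\mathcal U$ be the union of the clusters that come within $10R_0$ of the chain $y$. Define $\mathcal U'$ in the same way for $y'$, and put $\mathcal M=\mathcal U\cap\mathcal U'$.

For large $N$, a point that is blocked for $Y+\gamma'$ is marked for $Y$. Thus $\mathcal K\subset\mathcal U$, and $\gamma$ is determined by which points of $\mathcal U$ are blocked. The flow $\gamma'$ stays within $2R_0$ of $y'\cup\mathcal U'$. It can therefore affect this information only at points of $\mathcal M$. The same holds with the two copies exchanged. So (13) has at most $4^{|\mathcal M|}$ solutions.

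The quantity $\log\Theta$ is a mixed second difference of $-\log W$. By (6), $N\log\Theta$ equals $\gamma D\gamma'$, up to $O(\delta)$ for each pair of meeting edges in the two supports. These pairs are of two kinds.

- If the pair involves a link that leaves the bottom row, it lies within $4R_0$ of $\mathcal M$. There are at most $C|\mathcal M|$ such pairs.
- Any other pair lies near a point $y_l$ with $|y_l-y_l'|\le C$. There are at most $C\Omega$ of these.

The paths follow the bottom row in the first and last $2R-1$ columns. So the pairs of the second kind reproduce $\gamma_0D\gamma_0'$ up to $C\Omega_R$. Consequently

$$N\log\Theta\le H+C|\mathcal M|,\qquad H=\gamma_0D\gamma_0'+C\delta\,\Omega+C\Omega_R,\qquad|H|\le C\Omega .$$

For large $N$ this gives $\sum\Theta\le5^{|\mathcal M|}e^{H/N}$.

*Step 6: averaging.* Suppose that a connected set of $k$ points comes close to both chains. Then it has a point near some $y_l$ with $|y_l-y_l'|\le Ck$. For given $l$ there are at most $C^k$ such sets. For large $N$, the sum of $(5q)^k$ over all these sets is therefore at most $\sqrt q\,\Omega$. Summing over non-empty families of disjoint sets gives

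$$\langle5^{|\mathcal M|}\rangle_{-\sigma}\le G(-\sigma)+e^{\sqrt q\,\Omega}-1 .$$

Spatial inversion gives $G(-\sigma)=G(\sigma)$. With (10), inequality (12) becomes

$$1\le G(\sigma)^2\big(1+\mathbb EH/N\big)+O(N^{-2}).$$

By (10) and (11),

$$\limsup N\big(1-G(\sigma)\big)\le\mathcal R+\varepsilon+C\delta+CR^{-1/2}.$$

Let $\delta\to0$ and $R\to\infty$, and then $\varepsilon\to0$. ∎

## 5. RESULTS

The zeros of $\Delta$ at $\omega=\pm i\epsilon_k$ define the quasiparticle energy of the Gaussian theory,

$$\cosh\epsilon_k=\frac{1+s\hat u^2}{2z\hat u}.$$

For the nearest-neighbor kernel, $\epsilon_k\sim|k|\sqrt{(\zeta-1)J/d}$ at small $k$. This agrees with the sound velocity of Ref. 3. The frequency average of $1/\Delta$ is

$$\Gamma_k=\frac{\coth(\beta\epsilon_k/2)}{V_k},\qquad V_k=\sqrt{(1-\hat u^2)(1-s^2\hat u^2)}.$$

The factor coth is to be replaced by 1 in the ground state, for $d=2$, and where $\hat u=0$.

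**Theorem 1.** *Fix $d\ge2$, $\zeta>1$ and a kernel satisfying (2). Let $N,L\to\infty$ at arbitrary relative rates. Uniformly in $\beta\ge1$ if $d\ge3$, and uniformly in $\beta\ge L$ if $d=2$,*

$$\max_r|\zeta C_r-(1-z)|=O(1/N),\tag{14}$$

$$n=1-z+\frac{n_1}N+o\Big(\frac1N\Big),\qquad n_1=\frac12\int_k\big[1-(1-\hat u^2)\Gamma_k\big],\tag{15}$$

$$n_0=1-z+\frac{n_{01}}N+o\Big(\frac1N\Big),\qquad n_{01}=\int_k\big[1-(1-z\hat u^2)\Gamma_k\big].\tag{16}$$

*In particular, for every sufficiently large fixed $N$ there is off-diagonal long-range order in the thermodynamic limit.*

It suffices to prove the three statements along admissible sequences. Indeed, any sequence violating them has an admissible subsequence, and the coefficients converge as $\beta\to\infty$ by dominated convergence.

### 5.1 Total Density

Since $N(n-\rho)=\langle\xi_x^+\rangle$, Eq. (15) is the last limit of Lemma 2 with $\sigma=0$.

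In the ground state, $0<(1-\hat u^2)/V_k\le1$ for $k\ne0$, and the second inequality is strict where $\hat u>0$. Hence $0<n_1<1/2$. For $\beta=1$, however,

$$n_1=-z\int_k\frac{\hat u}{1-s\hat u}<0 .$$

Whether finite $N$ raises the density thus depends on the temperature.

### 5.2 Condensate Density

We first compute (4) for fixed $r\ne0$. Time reflection preserves $D$, exchanges inflow and outflow, and reverses $\sigma=\delta_r-\delta_0$. The minimizer $j$ therefore satisfies $j^+=-j^-$ at $t=0$, so that $j_0^+=j_r^-=-1/2$. By Lemma 2, both $\langle\xi_0^+\rangle_\sigma$ and $\langle\xi_r^-\rangle_\sigma$ tend to $-I/2$.

With an error of the same type as in (8),

$$\frac{h(N\rho+\xi)}{\sqrt{z\rho}}=1+\frac1{2N\rho}-\frac{\kappa\xi}{2N}-\frac{\xi^2}{8N^2z^2\rho^2}+\dots$$

Lemmas 1 and 2 now give

$$N(\zeta C_r-\rho)\to1-\frac{2s+1}{4z}I-\rho\int_{k,\omega}\frac{1-\cos k\cdot r}K+\frac{s^2}{4z}\int_{k,\omega}\frac{(1-\hat u^2)\cos k\cdot r}\Delta .$$

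We use the identity $1-s^2\hat u^2+(2s+1)(1-\hat u^2)=4z(1-z\hat u^2)$ to rewrite this as

$$N(\zeta C_r-\rho)\to n_{01}+\frac1{4z}\int_k(1+s^2-2s^2\hat u^2)\,\Gamma_k\cos k\cdot r .\tag{17}$$

The last integral vanishes as $|r|\to\infty$. The same expansion gives $\zeta C_0=\rho+O(1/N)$.

It remains to exchange the limits of large $N$ and large distance. Equip the operators with the semidefinite product $(O,O')=\operatorname{Tr}(T^\beta O^*O')/Z$. Spatial translations act unitarily for this product.

Let $A_i$ average over $\ell$ consecutive translations along axis $i$, and let $\Pi_i$ average over all of them. Put $A=\prod_iA_i$ and $\Pi=\prod_i\Pi_i$. These are commuting contractions, and $\Pi_i$ is an orthogonal projection with $\Pi_iA_i=\Pi_i$. Moreover $n_0=\zeta\|\Pi B_0^*\|^2$.

For $r\ne0$ we have $(E_0,E_r)=G(\delta_r-\delta_0)$. By Lemma 1, $1-\|E_0\|^2$ is exponentially small. Lemmas 2 and 3 show that $N(1-G(\delta_r-\delta_0))$ is bounded uniformly for $r$ on the axes. They also give

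$$\limsup N\big(1-\|\Pi_iE_0\|^2\big)\le\mathcal R=\lim_{\ell\to\infty}\lim N\big(1-\|A_iE_0\|^2\big).$$

Now $\|(A_i-\Pi_i)E_0\|^2=\|A_iE_0\|^2-\|\Pi_iE_0\|^2$. Telescoping over $i$, we find

$$\lim_{\ell\to\infty}\limsup N\|(A-\Pi)E_0\|^2=0.\tag{18}$$

Write $B_r^*=\sqrt{z\rho}\,E_r+F_r$. By Lemma 2, $N(F_0,F_r)$ tends to $\frac14\kappa^2z\rho\,(S_\infty^{++})_{0,r}$, which vanishes as $|r|\to\infty$. Since $\|(A-\Pi)F_0\|\le\|AF_0\|$, Eq. (18) also holds with $B_0^*$ in place of $E_0$. Therefore

$$\lim N(n_0-\rho)=\lim_{\ell\to\infty}\lim N\big(\zeta\|AB_0^*\|^2-\rho\big)=n_{01},$$

where the last step uses (17). This proves (16).

The triangle inequality along the axes gives $\|E_r-E_0\|^2=O(1/N)$ for all $r$. Hence $\|B_r^*-B_0^*\|^2=O(1/N)$ as well. Since $C_r=C_0-\frac12\|B_r^*-B_0^*\|^2$, this proves (14) and completes the proof of Theorem 1. ∎

We now discuss the signs. The condensate *fraction* is always depleted:

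$$1-\frac{n_0}n=\frac1{2N(1-z)}\int_k\big[(1-s\hat u^2)\Gamma_k-1\big]+o(1/N).$$

The integral is positive because $(1-s\hat u^2)^2-V_k^2=4\rho^2\hat u^2$.

The condensate *density* behaves differently. In the ground state, (16) can be written as

$$\frac{n_{01}}\rho=\int_k\frac{2s\,\hat u^2(1-\hat u^2)-\rho\,\hat u^4}{V_k\,(V_k+1-z\hat u^2)},\tag{19}$$

whereas (1) predicts the value $-2$. For $\zeta\ge2$ we have $s\le0$, so $n_{01}<0$.

Now let $\zeta\to1$. By Fatou's lemma, the first term of (19) has lower limit at least $\int_k\hat u^2/(1-\hat u^2)$. This is positive for $d\ge3$ and infinite for $d=2$. The second term is bounded in modulus by $C\rho\int_k|k|^{-1}(k^2+\rho)^{-3/2}$. That bound tends to zero for $d\ge3$ and stays finite for $d=2$. Hence $n_{01}>0$ for $\zeta$ close to 1, for every kernel and every $d\ge2$.

### 5.3 Bounds for Arbitrary $N$

**Theorem 2.** *For every $N\ge1$, $d\ge1$ and every kernel satisfying (2), the ground state obeys*

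$$n\ge1-z,\qquad\text{and}\qquad n_0\le1-z+1/M\quad\text{if }\zeta\ge2 .$$

*For each $d\ge2$ and $1<\zeta<2$ there is a kernel with $\liminf_{L\to\infty}n_0>1-z$ for all large $N$.*

*Proof.* The ground state is a mixture of normalized eigenvectors $\psi$ for the largest eigenvalue $\lambda$ of $T$. Each of them can be chosen with a definite particle number $k$. We claim that $k\ge\rho M$, and may assume $k<M$.

The matrix $T_{k+1}$ has non-negative entries and commutes with permutations of the particles. It therefore has a symmetric Perron vector, and $\|T_{k+1}\|\le\lambda$.

Take $\Psi=P_{k+1}(\psi\otimes1)$. Then $\|\Psi\|^2=M-k$, and summing $\Psi$ over its last argument gives $(M-k)\psi$. By (2), $U$ dominates the projection onto the constants. Since $T_k$ is positive semidefinite,

$$\lambda(M-k)\ge\zeta\langle\Psi,(T_k\otimes U)\Psi\rangle\ge\zeta\lambda(M-k)^2/M .$$

This proves the claim, and with it $n\ge\rho$.

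The total raising operator of $M$ spins $1/2$ has squared norm $(M-k)(k+1)$ on the $k$-particle sector. So $\psi$ contributes at most $\zeta(M-k)(k+1)/M^2$ to $n_0$. If $\zeta\ge2$, then $k/M\ge\rho\ge1/2$, and this contribution is at most $\rho+1/M$.

For $\zeta<2$ we have $s>0$. Choose $a\in(0,1)$ with $2s(1-a^2)>\rho a^2$. Replace a given $\hat u$ by $a+(1-a)\hat u^{\,l}$, which again satisfies (2). As $l\to\infty$, the integrand of (19) tends to a positive constant and is dominated by $C/|k|$. So $n_{01}>0$ for large $l$, and Theorem 1 applies. ∎

## 6. CONCLUSIONS

The condensate found at $N=\infty$ survives the thermodynamic limit at finite large $N$, for every $\zeta>1$. This holds at every $\beta$ in $d\ge3$ and in the ground state in $d=2$. The leading corrections are given by (15) and (16).

At order $1/N$ the condensate fraction always decreases. In the ground state the total density is at least $1-z$ for every $N$. The condensate density is at most $1-z$, for all kernels and all $N$, exactly when $\zeta\ge2$.

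The required size of $N$ in Theorem 1 depends on $\zeta$ and $u$. It is not explicit, because the proof uses compactness. The existence of a condensate at $N=1$ is not decided here.

## APPENDIX A: THE GAUSSIAN PROPAGATOR

In Fourier space a flow is a vector $(\hat\gamma_v)$. Its outflow is $\sum_v\hat\gamma_v$ and its inflow is $\sum_ve^{-i(\omega+k\cdot v)}\hat\gamma_v$. Let $\mathcal B$ map a flow to this pair. Then $D=(\rho u)^{-1}+\frac\kappa2\mathcal B^*\mathcal B$, and

$$\mathcal BD^{-1}\mathcal B^*=\Big(1+\frac\kappa2\mathcal A\Big)^{-1}\mathcal A,\qquad\mathcal A=\rho\begin{pmatrix}1&e^{i\omega}\hat u\\e^{-i\omega}\hat u&1\end{pmatrix}.$$

Since $\kappa\rho=-s/z$, the eigenvalues of $\mathcal BD^{-1}\mathcal B^*$ are

$$\mu_\pm=\frac{2z\rho(1\pm\hat u)}{1\mp s\hat u},$$

with eigenvectors $(1,\pm e^{-i\omega})/\sqrt2$. From $\partial=(1,-1)\mathcal B$ we obtain

$$\partial D^{-1}\partial^*=\mu_+(1-\cos\omega)+\mu_-(1+\cos\omega)=K .$$

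Hence $S_\infty=D^{-1}-D^{-1}\partial^*K^{-1}\partial D^{-1}$, and the minimizing flow is $j=D^{-1}\partial^*K^{-1}\sigma$. The outflow covariance is $\mu_+\mu_-/K$. This proves (5).

The symbol of $\partial$ is the row vector with entries $\vartheta_v=1-e^{-i(\omega+k\cdot v)}$. Consider the closed parallelogram formed by edges of types $\mathbf e_1$ and $v$. Its transform is $\vartheta_v\mathbf 1_{\mathbf e_1}-\vartheta_{\mathbf e_1}\mathbf 1_v$. These vectors span the kernel of the symbol wherever $\vartheta_{\mathbf e_1}\ne0$, that is, almost everywhere. So the translates of the parallelograms span a dense subspace of $\ker\partial$.

## APPENDIX B: UNPREDICTABLE CHAINS

The construction is a pinned variant of that in Ref. 15. Let $\tau_{ji}$ be independent and uniform on $[-1,1]$, and put

$$a_l=\sum_{j\ge0}\sum_i2^{-j/4}\,\tau_{ji}\,\big(2^j-|l-i2^j|\big)_+ .$$

The sum includes only the tent functions supported in $[0,m]$. Then $a_0=a_m=0$ and $|a_{l+1}-a_l|\le13$. With an independent copy $\tilde a$, define

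$$y_l=l\mathbf e_1+\lfloor a_l\rfloor\mathbf e_2+\lfloor\tilde a_l\rfloor\mathbf e_3 .$$

Let $l<l'$, and suppose that $b=\min(l'-l,m-l')\ge2$. Choose $j$ with $2^{j+1}\le b<2^{j+2}$. Consider the tent of scale $j$ centered nearest to $l'$. It is supported in $[l,m]$, and its height at $l'$ is at least $2^{j-1}$.

Condition on everything except the two coefficients of this tent. Then $a_{l'}$ and $\tilde a_{l'}$ are independent and uniform on intervals of length between $2^{3j/4}$ and $L/2$. Each value of $y_{l'}$ thus has conditional probability at most $Cb^{-3/2}$. For all $l\le l'$ it follows that

$$\mathbb E\big[e^{-|y_{l'}-y'_{l'}|}\,\big|\,y_0,y_0',\dots,y_l,y_l'\big]\le C\big(1+\min(l'-l,m-l')\big)^{-3/2}.$$

Taking $l=0$ gives the second bound in (10). The sum of the right side over $l'$ is uniformly bounded. Successive conditioning therefore gives $\mathbb E\,\Omega^k\le k!\,C^k$, which implies the first bound in (10).
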